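# A short proof of the weak Paley–Wiener theorem for group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führ gave a criterion for a group extension to have the weak Paley–Wiener property. We prove it from two short lemmas. The proof uses no cross-sections, no integral kernels and no Plancherel formula for extensions. It also removes two hypotheses: the normal subgroup need not be regularly embedded, and the dual orbits need not carry invariant measures.

## 1. The theorem

Groups are second countable and locally compact, Haar measures are left invariant, and representations are unitary on separable Hilbert spaces. We write $L_c^\infty(Q)$ for the bounded measurable functions of compact support on a group $Q$, and $\rho(f)=\int_Q f(x)\rho(x)\,dx$.

Let $\omega$ be a Borel multiplier on $Q$ with $\omega(e,\cdot)=\omega(\cdot,e)=1$. An $\omega$-representation is a Borel map into the unitaries with $\rho(x)\rho(y)=\omega(x,y)\rho(xy)$. The regular $\omega$-representation acts on $L^2(Q)$ by
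$$(\lambda_{Q,\omega}(x)\eta)(y)=\omega(y^{-1},x)\,\eta(x^{-1}y).$$
If $\omega$ is type I, the *Plancherel measure* $\nu_{Q,\omega}$ on the set $\widehat Q^{\omega}$ of classes of irreducible $\omega$-representations is defined, uniquely up to equivalence, by
$$\lambda_{Q,\omega}\cong\int^\oplus m_\rho\,\rho\;d\nu_{Q,\omega}(\rho),\qquad 1\le m_\rho\le\infty. \tag{1}$$
For such $\omega$, the group $Q$ has the *weak Paley–Wiener property* $\omega$-wPW if the only $f\in L_c^\infty(Q)$ with $\rho(f)=0$ on a set of positive $\nu_{Q,\omega}$-measure is $f=0$. We omit $\omega$ when it is trivial.

Let $N$ be a closed normal type I subgroup of $G$. The group $G$ acts on $\widehat N$ by $(x\gamma)(n)=\gamma(x^{-1}nx)$, with closed stabilizers $G_\gamma$. By Mackey [M2, Theorem 8.2], each $\gamma\in\widehat N$ extends to an $\omega_\gamma$-representation $\gamma'$ of $G_\gamma$, where the multiplier $\omega_\gamma$ is lifted from $G_\gamma/N$. Consider the following condition.

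> **(I)** If $u\in L_c^\infty(N)$, and $\gamma(u)=0$ for almost all $\gamma$ in a $G$-invariant subset of $\widehat N$ of positive $\nu_N$-measure, then $u=0$.

**Theorem.** *Let $G$ be a type I group and $N$ a closed normal type I subgroup.*

*(a) If (I) holds and $G_\gamma/N$ has $\overline{\omega_\gamma}$-wPW for $\nu_N$-almost every $\gamma$, then $G$ has wPW.*

*(b) If $G$ has wPW, then (I) holds.*

### Previous work

Moss [Mo] and Park [P] proved wPW for certain simply connected nilpotent Lie groups. Garimella [G1], Lipsman–Rosenberg [LR] and Arnal–Ludwig [AL] treated general simply connected nilpotent Lie groups, and Garimella [G2] treated completely solvable ones.

Führ [Fü, Theorem 2] proved the theorem above under two further assumptions:

- $N$ is regularly embedded, that is, $\widehat N/G$ is countably separated;
- $G/G_\gamma$ carries an invariant measure for almost every $\gamma$.

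(In the arXiv statement, $\widehat G$ and $L_c^\infty(G)$ are misprints for $\widehat N$ and $L_c^\infty(N)$.)

His is the only earlier proof known to me. It starts from the Kleppner–Lipsman formula [KL] for $\nu_G$ and a disintegration of $\nu_N$ over the orbits. Four lemmas construct regular cross-sections, decompose Haar measure, establish support estimates and realize induced representations by operator-valued kernels. The main argument then uses three cross-sections and repeated applications of Fubini's theorem to carry almost-everywhere vanishing from these kernels down to $N$.

### What is new

The proof below replaces that apparatus by two observations.

1. The Fourier transform of $f$ vanishes on a set of positive measure exactly when $f$ annihilates a nonzero subrepresentation of $\lambda_G$. This can be tested in *any* direct integral decomposition. So we need neither a description of $\widehat G$ and $\nu_G$ nor the orbit space.
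2. If $f$ annihilates an induced representation, we can apply it to a continuous vector and evaluate the result *at the identity*. This replaces the kernels, the cross-sections and the null sets attached to them.

Neither of Führ's additional assumptions is then used.

Several ingredients have precedents. Comparing the kernel of a representation with the kernels of its subrepresentations is the idea behind Effros's homogeneous representations [E]. Führ also reformulates wPW in terms of $L^2(G)$, but does not use this in his proof of the theorem. Decomposing $\lambda_G$ by induction in stages is the starting point of [KL]. The continuous vectors are the usual ones of Mackey and Blattner. As in [Fü], the hypothesis on $G_\gamma/N$ is applied to matrix coefficients of an operator-valued function.

## 2. Standard facts

Besides elementary direct integral theory and Weil's formula $\int_H=\int_{H/N}\int_N$, we use three classical facts. All of them also belong to the background of Führ's proof.

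**(S1) The definition of induction** [Fo, §6.1]. Let $\sigma$ be a representation of a closed subgroup $H$ of $G$, and put $\delta=(\Delta_G/\Delta_H)^{1/2}$ on $H$. The continuous functions $\xi:G\to\mathcal H_\sigma$ with compact support modulo $H$ and
$$\xi(xh)=\delta(h)^{-1}\sigma(h)^{-1}\xi(x)$$
form an inner product space $\mathcal F_\sigma$. The representation $\operatorname{Ind}_H^G\sigma$ acts on its completion by left translation. In particular, a compactly supported finite measure on $G$ acts on $\mathcal F_\sigma$ by convolution. If $N\subset H$ is closed and normal in $G$, then $\delta=1$ on $N$.

**(S2) Formal properties.** Induction can be performed in stages and commutes with direct integrals [M1, Theorems 4.1 and 10.1]. Conjugate representations of a normal subgroup induce equivalent representations, by right translation.

**(S3) Mackey's irreducibility theorem** [M2, §8]. If $N$ is type I, $\gamma\in\widehat N$, and $\rho$ is an irreducible $\overline{\omega_\gamma}$-representation of $G_\gamma/N$, then
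$$\pi_{\gamma,\rho}=\operatorname{Ind}_{G_\gamma}^G(\gamma'\otimes\rho)$$
is irreducible.

Fact (S3) does not require regular embedding; see also [EW, Theorem 1.7] with $A=C^*(N)$. In Mackey's theory, regular embedding ensures that the $\pi_{\gamma,\rho}$ exhaust $\widehat G$, which we do not use.

## 3. The proof

Write $U_\gamma=\operatorname{Ind}_N^G\gamma$. When $\overline{\omega_\gamma}$ is type I, write $\nu_\gamma=\nu_{G_\gamma/N,\overline{\omega_\gamma}}$.

### 3.1. Annihilated subrepresentations

For $f\in L^1(G)$ and a representation $\pi$ of $G$, put
$$K_f(\pi)=\bigcap_{x\in G}\ker\big(\pi(f)\pi(x)\big).$$
This is the largest closed invariant subspace on which $\pi(f)$ vanishes. Whether it is nonzero is unchanged when $\pi$ is replaced by a multiple or by an equivalent representation. For irreducible $\pi$, it is nonzero exactly when $\pi(f)=0$.

**Lemma 1.** *Let $\pi=\int^\oplus\pi_t\,d\mu(t)$. The set $\{t:K_f(\pi_t)\neq0\}$ is measurable, and it has positive measure if and only if $K_f(\pi)\ne0$.*

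*Proof.* We may assume $\|f\|_1\le1$. Choose a dense sequence $(x_k)_{k\ge1}$ in $G$ and put
$$A(\pi)=\sum_{k\ge1}2^{-k}\,\pi(x_k)^*\pi(f)^*\pi(f)\pi(x_k).$$
Then $0\le A(\pi)\le1$, and $\ker A(\pi)=K_f(\pi)$ by strong continuity of $\pi$. Hence $(1-A(\pi))^n$ converges strongly to the projection $P(\pi)$ onto $K_f(\pi)$. The same holds for each $\pi_t$.

Since $A(\pi)=\int^\oplus A(\pi_t)\,d\mu(t)$, the field $P(\pi_t)$ is measurable, and dominated convergence gives $P(\pi)=\int^\oplus P(\pi_t)\,d\mu(t)$. A decomposable operator is zero exactly when almost all of its fibres are zero. ∎

Define
$$\Gamma_f=\{\gamma\in\widehat N: K_f(U_\gamma)\neq0\}.$$
This set is $G$-invariant because $U_{x\gamma}\cong U_\gamma$. By (1) and (S2),
$$\int^\oplus m_\pi\,\pi\,d\nu_G(\pi)\;\cong\;\lambda_G\;\cong\;\operatorname{Ind}_N^G\lambda_N\;\cong\;\int^\oplus m_\gamma\, U_\gamma\,d\nu_N(\gamma).$$
Applying Lemma 1 at both ends shows that $\Gamma_f$ is measurable and that
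$$\nu_G\{\pi:\pi(f)=0\}>0\iff\nu_N(\Gamma_f)>0. \tag{2}$$

Next fix $\gamma$ with $\overline{\omega_\gamma}$ type I, and write $H=G_\gamma$ and $\omega=\omega_\gamma$. There is a standard equivalence
$$\operatorname{Ind}_N^H\gamma\cong\gamma'\otimes\lambda_{H/N,\bar\omega}.$$
It is implemented by the unitary $(W\xi)(yN)=\gamma'(y^{-1})^{-1}\xi(y)$ onto $L^2(H/N;\mathcal H_\gamma)$, which intertwines because $\gamma'(y^{-1})^{-1}\gamma'(y^{-1}x)=\bar\omega(y^{-1},x)\gamma'(x)$. Inducing to $G$ and using (1) and (S2) gives
$$U_\gamma\cong\int^\oplus m_\rho\,\pi_{\gamma,\rho}\,d\nu_\gamma(\rho).$$
By Lemma 1 and (S3),
$$\gamma\in\Gamma_f\iff\nu_\gamma\{\rho:\pi_{\gamma,\rho}(f)=0\}>0. \tag{3}$$
Here $\gamma$ is fixed, so we never need $G_\gamma$, $\gamma'$ or $\nu_\gamma$ to depend measurably on $\gamma$.

### 3.2. Evaluation at the identity

**Lemma 2.** *Let $f\in L_c^\infty(G)$ and $\gamma\in\Gamma_f$, and suppose that $G_\gamma/N$ has $\overline{\omega_\gamma}$-wPW. Then $\gamma\big((f*\varphi)|_N\big)=0$ for every $\varphi\in C_c(G)$.*

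*Proof.* Put $H=G_\gamma$ and $g=f*\varphi\in C_c(G)$. By (3), the set $B=\{\rho:\pi_{\gamma,\rho}(f)=0\}$ has positive $\nu_\gamma$-measure.

Let $\rho\in B$, $\sigma=\gamma'\otimes\rho$ and $z\in\mathcal H_\sigma$. The function
$$\xi(x)=\int_H\varphi(xh)\,\delta(h)\sigma(h)z\,dh$$
belongs to $\mathcal F_\sigma$. So $f*\xi=\pi_{\gamma,\rho}(f)\xi$ is the zero element of $\mathcal F_\sigma$. Its value at $e$ is
$$\int_H g(h)\,\delta(h)\sigma(h)z\,dh=0. \tag{4}$$

Put $g_h(n)=g(hn)$ for $h\in H$ and $n\in N$. Define a weakly Borel operator function on $H/N$, independent of $\rho$, by
$$F(hN)=\int_N g(hn)\,\delta(hn)\gamma'(hn)\,dn=\delta(h)\,\gamma'(h)\,\gamma(g_h).$$
Its norm $\|F(hN)\|=\delta(h)\|\gamma(g_h)\|$ is continuous and compactly supported. Indeed, $h\mapsto g_h\in L^1(N)$ is continuous and vanishes outside $(H\cap\operatorname{supp}g)N$.

For $v,w\in\mathcal H_\gamma$, the function $\Psi=\langle F(\cdot)v,w\rangle$ therefore lies in $L_c^\infty(H/N)$. For $\rho\in B$ and $a,b\in\mathcal H_\rho$, Weil's formula and (4) give
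$$\langle\rho(\Psi)a,b\rangle=\int_H g(h)\,\delta(h)\,\big\langle\sigma(h)(v\otimes a),\,w\otimes b\big\rangle\,dh=0.$$
Since $H/N$ has $\overline{\omega_\gamma}$-wPW, $\Psi=0$ almost everywhere. Letting $v,w$ run through a countable orthonormal basis, we get $F=0$ almost everywhere. As $\|F\|$ is continuous, $F=0$ everywhere. In particular, $\gamma(g|_N)=F(eN)=0$. ∎

### 3.3. Proof of (a)

Let $f\in L_c^\infty(G)$ satisfy $\pi(f)=0$ on a set of positive $\nu_G$-measure. By (2), the invariant set $\Gamma_f$ has positive measure.

Fix $\varphi\in C_c(G)$. By Lemma 2, $\gamma((f*\varphi)|_N)=0$ for almost every $\gamma\in\Gamma_f$. By (I), the continuous function $(f*\varphi)|_N$ is zero. Thus
$$\int_G f(y)\varphi(y^{-1})\,dy=(f*\varphi)(e)=0.$$
Since $\varphi$ was arbitrary, $f=0$. ∎

### 3.4. Proof of (b)

Let $u\in L_c^\infty(N)$ satisfy $\gamma(u)=0$ almost everywhere on an invariant set $\Gamma$ of positive measure. Put
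$$\Gamma_0=\{\gamma\in\widehat N:(x\gamma)(u)=0\text{ for all }x\in G\}.$$
Since $x\mapsto(x\gamma)(u)$ is strongly continuous, it suffices to test a countable dense set of $x$. Each $x$ preserves $\nu_N$-null sets, by the uniqueness in (1). So $\Gamma_0$ is an invariant Borel set containing almost all of $\Gamma$, and $\nu_N(\Gamma_0)>0$.

Regard $\mu=u(n)\,dn$ as a measure on $G$. For $\gamma\in\Gamma_0$ and $\xi\in\mathcal F_\gamma$,
$$(U_\gamma(\mu)\xi)(x)=\int_N u(n)\,\xi(n^{-1}x)\,dn=(x\gamma)(u)\,\xi(x)=0.$$
Fix $\varphi\in C_c(G)$ and put $f=\mu*\varphi\in C_c(G)$. Then $U_\gamma(f)=U_\gamma(\mu)U_\gamma(\varphi)=0$ for $\gamma\in\Gamma_0$, so $\Gamma_0\subset\Gamma_f$. By (2) and wPW for $G$, the continuous function $f$ is zero. Thus
$$\int_N u(n)\varphi(n^{-1})\,dn=f(e)=0.$$
Since $\varphi$ was arbitrary, $\mu=0$, that is, $u=0$. ∎

## 4. Two remarks

**The wording of (I).** The construction of $\Gamma_0$ shows that (I) is unchanged if one requires $\gamma(u)=0$ everywhere on an invariant Borel set of positive measure. The theorem therefore holds under either reading.

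**The added generality.** Let $G=\mathbb R^2\rtimes GL_2^+(\mathbb R)$, a type I group, and let $N=\mathbb R^2$. The nontrivial characters of $N$ form one conull orbit, so (I) holds. On this orbit $\omega_\gamma$ can be taken trivial, and $G_\gamma/N$ is the connected $ax+b$ group. That group has wPW by part (a), applied to its translation subgroup $\mathbb R$. Hence part (a) applies to $G$. However, $G/G_\gamma$ has no invariant measure, because $GL_2^+(\mathbb R)$ is unimodular and the $ax+b$ group is not. So this pair $(G,N)$ does not satisfy the hypotheses of [Fü, Theorem 2].
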